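# A T(1) theorem for Toeplitz operators on Bergman spaces with one-sided doubling weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Guo, Hong and Yan characterized bounded Toeplitz operators on $A^p_\omega$ for two-sided doubling weights, $1<p<\infty$, and symbols in $\mathrm{BMO}^p_\omega$. We characterize boundedness for all one-sided doubling weights, all $1\le p<\infty$, and all symbols of weakly bounded mean oscillation of any finite order. For $1<p<\infty$ we also characterize compactness. The criteria involve the Berezin transform and the functions $T1$ and $T^*1$, and we determine when the Berezin transform alone suffices. We also solve their problem on Hankel operators from $A^1_\omega$ to $L^1_\omega$.

## 1. Introduction

Let $\omega\ge0$ be integrable on $[0,1)$, with $\int_r^1\omega>0$ for all $r<1$. Put $d\nu=\omega(|z|)\,dA$, where $dA$ is normalized area measure, and assume $\nu(\mathbb D)=1$. Write $\|\cdot\|_p$ for the norm of $L^p_\omega=L^p(\nu)$, and set
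$$W(t)=\nu\{1-|z|<t\},\qquad V(t)=tW(t).$$
The one-sided doubling class $\widehat{\mathcal D}$ consists of the weights for which, with some $\beta>0$,
$$W(st)\lesssim s^\beta W(t)\qquad(s\ge1,\ t>0).\tag{1.1}$$
The two-sided class $\mathcal D$ requires in addition that, with some $\beta'>0$,
$$W(t/s)\lesssim s^{-\beta'}W(t)\qquad(0<t\le1\le s).\tag{1.2}$$
Throughout, $\omega\in\widehat{\mathcal D}$. The reproducing kernel of $A^2_\omega$ is $B_a(z)=B(\bar az)$, where
$$B(u)=\sum_{n\ge0}\frac{u^n}{\kappa(n)},\qquad \kappa(x)=\int|z|^{2x}d\nu .$$
Let $P$ be the Bergman projection, $T_fg=P(fg)$, and $H_fg=fg-P(fg)$.

### 1.1. Previous results

Duan, Guo, Hong and Yan [DGHY] prove the following for $\omega\in\mathcal D$.

* Their Theorem 1: if $1<p<\infty$ and $f\in\mathrm{BMO}^p_\omega$ (bounded $L^p$ mean oscillation on Bergman discs), then $T_f$ is bounded on $A^p_\omega$ if and only if a Berezin-type transform $B^\alpha_\omega f$ is bounded for large $\alpha$. This follows Zorboska's unweighted theorem [Z].
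* Their Theorem 2: for $1<p<\infty$, a sufficient condition for boundedness is
$$\Big|\int_Rf\,d\nu\Big|\le CV(t)\tag{1.3}$$
for all $R=\{re^{i\theta}:1-t<r<1,\ \theta_1\le\theta\le\theta_2\}$ with $\theta_2-\theta_1\le2\pi t$. The $o(V(t))$ version gives compactness. Their Theorem 3 is a logarithmic version for $p=1$.
* Their Theorems 4 and 5 treat Toeplitz and Hankel operators on $A^1_\omega$ with co-analytic symbols.

They end by asking whether $H_f:A^1_\omega\to L^1_\omega$ is bounded for every $f\in\mathrm{BMO}^p_{\omega,\log}$, the class where the mean oscillation at $z$ is $O(1/\log\frac e{1-|z|})$. They note that this is open even for $\omega\equiv1$.

For $\omega\equiv1$ and $1<p<\infty$, Taskinen and Virtanen [TV] gave the boundedness criterion for a weak oscillation class BWMO. They asked whether the Berezin transform detects compactness in that class.

For $\omega\in\widehat{\mathcal D}$, Li and Wang [LW1] proved that it detects compactness when $f\in L^\infty$ and $p=2$. They expected, but did not prove, the extension to other $p$. Weakly localized operators for $\omega\in\mathcal D$ are treated in [DHWW]. Looi [L] showed that the compactness criterion fails for general $L^1$ symbols. Logarithmic Bloch conditions at the unweighted endpoint appear in [WZZ].

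### 1.2. New results

A *symbol* is a continuous linear functional $\mu$ on $C^\infty(\overline{\mathbb D})$. A function $f\in L^1_\omega$ is identified with $f\,d\nu$. Let $\mathcal O$ be the space of functions holomorphic near $\overline{\mathbb D}$; it is dense in $A^p_\omega$. For $g\in\mathcal O$ define
$$T_\mu g(z)=\mu(g\overline{B_z}),\qquad P\mu=T_\mu1,\qquad \bar\mu(\Phi)=\overline{\mu(\bar\Phi)}.$$
The Berezin transform and the transform used in [DGHY] are
$$\tilde\mu(a)=\frac{\mu(|B_a|^2)}{\nu(|B_a|^2)},\qquad B^\alpha_\omega\mu(a)=\frac{\mu(|1-\bar az|^{-2\alpha-4})}{\nu(|1-\bar az|^{-2\alpha-4})}.$$

A *window* is a set $Q=Q(\xi,t)=\{z\in\overline{\mathbb D}:|z-\xi|<t\}$ with $|\xi|=1$ and $0<t\le4$. We have $\nu(Q)\asymp V(t)$. Put $\|\phi\|_{m,t}=\max_{j\le m}t^j\|\nabla^j\phi\|_\infty$.

**Definition.** We write $\mu\in\mathrm{WBMO}_\omega$ if there are an integer $m\ge0$ (the *order*), a constant $K$, and numbers $c_Q$ such that
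$$|\mu(\phi)-c_Q\nu(\phi)|\le K\,V(t)\,\|\phi\|_{m,t}\tag{1.4}$$
whenever $\phi\in C^\infty(\overline{\mathbb D})$ vanishes outside $Q=Q(\xi,t)$. If one can take all $c_Q=0$, then $\mu$ is *weakly bounded*. The functions of order $0$ form the space $\mathrm{BMO}_\omega$. Equivalently, they satisfy $\int_Q|f-f_Q|\,d\nu\lesssim\nu(Q)$, where $f_Q$ is the $\nu$-mean.

By Proposition 7.1, $\mathrm{WBMO}_\omega$ contains the classes $\mathrm{BMO}^p_\omega$ of [DGHY] for all $p\ge1$, the symbols satisfying (1.3), and, for $\omega\equiv1$, the integrable BWMO symbols.

For analytic $b$ and $0<t\le1$ put
$$C_b(t)^2=\sup_{|\xi|=1}\frac1{V(t)}\int_{Q(\xi,t)}|b'(z)|^2V(1-|z|)\,dA .$$
The spaces $\mathcal C$, $\mathcal C_0$ and $\mathcal C_{\log}$ are defined by $C_b(t)=O(1)$, $o(1)$ and $O(1/\log\frac et)$, respectively. Set $\|b\|_{\mathcal C}=|b(0)|+\sup_tC_b(t)$. The space $\mathcal C$ is $\mathcal C^1(\omega^*)$ of Peláez and Rättyä [PR1]. For $\omega\in\mathcal D$ the three spaces are the Bloch space $\mathcal B$, the little Bloch space $\mathcal B_0$ and the logarithmic Bloch space $\mathcal{LB}$ (see Section 3).

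**Theorem 1.** *Let $\omega\in\widehat{\mathcal D}$, $\mu\in\mathrm{WBMO}_\omega$ and $1<p<\infty$.*

*(a) $T_\mu$ is bounded on $A^p_\omega$ if and only if $\tilde\mu$ is bounded and $P\mu,P\bar\mu\in\mathcal C$.*

*(b) $T_\mu$ is bounded on $A^1_\omega$ if and only if $\tilde\mu$ is bounded, $P\mu\in\mathcal C$ and $P\bar\mu\in\mathcal C_{\log}$.*

*(c) $T_\mu$ is compact on $A^p_\omega$ if and only if $\tilde\mu(a)\to0$ as $|a|\to1$ and $P\mu,P\bar\mu\in\mathcal C_0$.*

*In (a) and (b), $\tilde\mu$ may be replaced by $B^\alpha_\omega\mu$ for any one $\alpha$ with $2\alpha+3>\beta$.*

**Theorem 2.** *Suppose that either $\omega\in\mathcal D$ and $\mu\in\mathrm{WBMO}_\omega$, or $\omega\in\widehat{\mathcal D}$ and $\mu=f\in\mathrm{BMO}_\omega$. For $1<p<\infty$, $T_\mu$ is bounded (compact) on $A^p_\omega$ if and only if $\tilde\mu$ is bounded (vanishes at the boundary). It is bounded on $A^1_\omega$ if and only if $\tilde\mu$ is bounded and $P\bar\mu\in\mathcal C_{\log}$.*

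Theorem 2 contains Theorems 1, 2 and 3(i) of [DGHY]. It answers the question of [TV], and it extends [LW1] to unbounded symbols and all $1<p<\infty$. The extra conditions in Theorem 1 cannot be dropped in general.

**Theorem 3.** *Let $\omega\in\widehat{\mathcal D}\setminus\mathcal D$ be positive almost everywhere. There is a weakly bounded $f\in L^1_\omega$ that satisfies (1.3) with $o(V(t))$ and has $\tilde f(a)\to0$, while $T_f$ is unbounded on $A^p_\omega$ for every $1\le p<\infty$.*

Thus, among positive weights in $\widehat{\mathcal D}$, Theorem 2 of [DGHY] holds exactly for those in $\mathcal D$.

**Theorem 4.** *Let $\omega\in\mathcal D$ and $f\in\mathrm{BMO}_\omega$. Then $H_f:A^1_\omega\to L^1_\omega$ is bounded if and only if $P\bar f\in\mathcal{LB}$. In particular, it is bounded for every $f\in\mathrm{BMO}^p_{\omega,\log}$, $1\le p<\infty$.*

We do not treat arbitrary $L^1_\omega$ symbols, or compactness on $A^1_\omega$.

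As in the theorem of David and Journé [DJ], the proof subtracts two paraproducts, which here are Volterra operators. The remaining symbol annihilates harmonic functions, and we estimate it by solving a Poisson equation.

Besides textbook facts, we use three results:

* $P$ is bounded on $L^p_\omega$ for $1<p<\infty$ and $\omega\in\widehat{\mathcal D}$ [PR2].
* For $1\le p<\infty$, $H^p$ is characterized by the nontangential maximal function, by the area function, and by the radial $g$-function [FS].
* Doob's maximal operator is bounded on $L^q(\ell^r)$ for $1<q,r<\infty$ [HNVW, Section 3.2].

## 2. Kernels and molecules

For $a\in\mathbb D$ put $t_a=1-|a|$, $\xi_a=a/|a|$ (with $\xi_0=1$), and $Q_a=Q(\xi_a,t_a)$. Fix an integer $\gamma\ge\beta+3$ and set
$$d_a(z)=|1-\bar az|\asymp t_a+|z-\xi_a|,\qquad k_a(z)=\Big(\frac{t_a}{1-\bar az}\Big)^\gamma .$$
Summing over the sets where $d_a\asymp2^nt_a$ gives $\nu((t_a/d_a)^q)\asymp V(t_a)$ for $q>\beta+1$. In particular $\|k_a\|_p^p\asymp V(t_a)$ for $p\ge1$.

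The pointwise bound for $B$ in the next lemma is known [PRWW, LW2]. We include a proof that covers derivatives.

**Lemma 2.1.** *For $j\ge0$, $|u|<1$ and $0\le r<1$,*
$$|B^{(j)}(u)|\lesssim\frac1{|1-u|^jV(|1-u|)},\qquad B(r)\asymp\frac1{V(1-r)}.\tag{2.1}$$
*Moreover, $\Gamma=2\operatorname{Re}B-1$ satisfies*
$$\int_0^{2\pi}|\Gamma(re^{i\theta})|\,d\theta\lesssim\frac1{W(1-r)}.\tag{2.2}$$

*Proof.* By (1.1), $\kappa(x)\asymp W(1/(1+x))$. Since $|\log r|^jr^{2x}\lesssim x^{-j}r^x$, we have $|\kappa^{(j)}(x)|\lesssim(1+x)^{-j}\kappa(x)$; the range $0\le x\le1$ is trivial. The function $q=1/\kappa$ therefore satisfies $|q^{(j)}(x)|\lesssim(1+x)^{-j}q(x)$.

Split the Taylor series of $B^{(j)}$ by a smooth dyadic partition of unity, and put $d=|1-u|$. After $L$ summations by parts, the block $n\asymp N$ is
$$O\Big(\frac{N^{j+1}}{W(1/N)}\min\{1,(Nd)^{-L}\}\Big).$$
Take $L>j+1+\beta$ and sum over dyadic $N$, using (1.1). This gives the upper bounds in (2.1). The terms with $n\asymp1/(1-r)$ give the lower bound.

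For (2.2) we may take $r=e^{-s}$ with $s\le1$. Put $\psi(x)=e^{-sx}q(x)$. With $F_n$ the Fejér kernels,
$$\Gamma(re^{i\theta})=\sum_{n\ge0}(n+1)\big(\psi(n)-2\psi(n+1)+\psi(n+2)\big)F_n(\theta).$$
So it suffices to bound $\int_0^\infty(1+x)|\psi''|\,dx$. Since $\int_0^\infty(1+x)\psi''dx=\psi(0)-\psi'(0)=O(1)$, only the positive part of $\psi''$ matters.

We have $q'\ge0$ and $\kappa''\ge0$, so $q''\le2\kappa'^2/\kappa^3\le Cq'/(1+x)$. Hence
$$\int_0^\infty(1+x)(\psi'')_+dx\le\int_0^\infty e^{-sx}\big(Cq'+s^2(1+x)q\big)dx\lesssim\frac1{W(s)},$$
by $\int e^{-sx}q'\le s\int e^{-sx}q$ and (1.1). ∎

Fix $0<\varepsilon\le1/2$, with $\varepsilon\le2\alpha+3-\beta$ when $B^\alpha_\omega$ is considered. A *molecule at $a$* is a function $\Phi\in C^\infty(\overline{\mathbb D})$ with
$$|\nabla^j\Phi|\lesssim\Big(\frac{t_a}{d_a}\Big)^\varepsilon\frac1{d_a^{\,j}V(d_a)}\qquad(0\le j\le m).$$

For $\mu$ as in (1.4), let the *gauge* $K(t)$ be the least constant valid for all windows of radius at most $t$. When $\mu$ is regarded as weakly bounded, we take $c_Q=0$. Put
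$$K^*(t)=\sum_{n\ge0}(1+n)2^{-\varepsilon n}K(2^nt).$$
This function is bounded and nondecreasing, and $K^*(2t)\lesssim K^*(t)$. It inherits from $K$ each of the bounds $o(1)$ and $O(1/\log\frac et)$ as $t\to0$.

**Lemma 2.2.** *If $\Phi$ is a molecule at $a$, then $|\mu(\Phi)-c_{Q_a}\nu(\Phi)|\lesssim K^*(t_a)$.*

*Proof.* Consider two nested windows with comparable radii, the larger radius being $t$. Test (1.4) for both on a nonnegative bump in the smaller one. This shows that their constants differ by $O(K(t))$.

Let $Q_n=Q(\xi_a,2^nt_a)$, up to the first $n$ with $2^nt_a>2$. Then $|c_{Q_n}-c_{Q_a}|\lesssim nK(2^nt_a)$. A smooth partition of unity gives $\Phi=\sum\Phi_n$, with $\Phi_n$ supported in $Q_n$ and $\|\Phi_n\|_{m,2^nt_a}\lesssim2^{-\varepsilon n}/V(2^nt_a)$. Apply (1.4) to each term and sum. ∎

By (2.1) and $V(t_a)/V(d_a)\le t_a/d_a$, the function $|B_a|^2/\nu(|B_a|^2)$ is a molecule of mean one. So is $d_a^{-2\alpha-4}/\nu(d_a^{-2\alpha-4})$, by (1.1). Thus $\tilde\mu(a)$ and $B^\alpha_\omega\mu(a)$ both equal $c_{Q_a}+O(1)$. For $\mu\in\mathrm{WBMO}_\omega$ we conclude:
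$$\tilde\mu\text{ bounded}\iff B^\alpha_\omega\mu\text{ bounded}\iff\mu\text{ weakly bounded, of the same order}.\tag{2.3}$$

Next put $\Psi_a(\zeta)=t_a\bar\zeta B'(a\bar\zeta)$. Then
$$t_a(T_\mu g)'(a)=\mu(g\Psi_a),\qquad\nu(\Psi_a)=0,\qquad|\nabla^j\Psi_a|\lesssim\frac{t_a}{d_a^{\,j+1}V(d_a)}.\tag{2.4}$$
Lemma 2.2 gives
$$t_a|(P\mu)'(a)|+t_a|(P\bar\mu)'(a)|\lesssim K^*(t_a).\tag{2.5}$$
In particular $P\mu,P\bar\mu\in\mathcal B$.

## 3. Square functions and Volterra operators

Let $I,J$ denote dyadic arcs, with $|\mathbb T|=1$. Let $\xi_I$ be the midpoint of $I$, and $a_I=(1-|I|)\xi_I$. Put
$$S_I=\{r\xi:\xi\in I,\ 1-|I|\le r<1\},\qquad\Omega_I=\{z\in S_I:|z|<1-|I|/2\}.$$
Then $\nu(S_I)=V(|I|)$, and the $\Omega_I$ partition $\mathbb D$. Let $\Omega_I^*$ be the $|I|/4$-neighbourhood of $\Omega_I$. For a nonnegative sequence $y=(y_I)$ put
$$\mathcal S_Jy=\Big(\sum_{I\subset J}y_I^21_{S_I}\Big)^{1/2},\qquad\mathcal Sy=\mathcal S_{\mathbb T}y,\qquad[y]^2=\sup_J\frac{\sum_{I\subset J}y_I^2\nu(S_I)}{\nu(S_J)}.$$
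For analytic $g$, apply this notation to the sequence $g_I=|I|\sup_{\Omega_I^*}|g'|$. Also put $Ng(u)=\sup_{I:\,u\in S_I}\sup_{\Omega_I^*}|g|$, and write $[g]_\delta$ for $[(g_I1_{|I|\le\delta})]$.

The submean inequality gives $\|b\|_{\mathcal C}\asymp|b(0)|+[b]$, and shows that $b\in\mathcal C_0$ exactly when $[b]_\delta\to0$ as $\delta\to0$. It also shows that $\mathcal C,\mathcal C_0,\mathcal C_{\log}$ are contained in $\mathcal B,\mathcal B_0,\mathcal{LB}$, respectively. If $\omega\in\mathcal D$, then $\sum_{I\subset J}\nu(S_I)\lesssim\nu(S_J)$ by (1.2), so these inclusions are equalities.

**Lemma 3.1.** *For $1\le p<\infty$, $\|Ng\|_p\lesssim\|g\|_p\asymp|g(0)|+\|\mathcal Sg\|_p$.*

*Proof.* Let $u=r\xi$ and $r'=1-(1-r)/8$. The $|I|/16$-neighbourhoods of the sets $\Omega_I^*$ with $u\in S_I$ have bounded overlap. They lie in a Stolz region of $r'\mathbb D$ with vertex $r'\xi$ and fixed aperture. The Hardy space estimates give
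$$\|Ng\|_p^p+\|\mathcal Sg\|_p^p\lesssim\int M_p^p\big(1-\tfrac{1-|u|}8,g\big)\,d\nu(u),$$
where $M_p$ is the integral mean. Since $M_p$ increases and $W(8t)\lesssim W(t)$, the right side is $O(\|g\|_p^p)$.

Conversely, $\int_0^r|g'(s\xi)|^2(r-s)\,ds\le\mathcal Sg(r\xi)^2$. Apply the radial $g$-function estimate to $g(r\,\cdot)$ and integrate in $r$. ∎

The next argument follows [FS] and [FJ].

**Lemma 3.2.** *(i) Suppose that $E_J=\{u\in S_J:\mathcal S_Jy(u)\le M\}$ satisfies $\nu(E_J)\ge\nu(S_J)/2$ for every $J$. Then $[y]\le\sqrt2M$.*

*(ii) For nonnegative sequences $x,y$ and $1\le p<\infty$,*
$$\sum_Ix_Iy_I\nu(S_I)\lesssim[y]\,\|\mathcal Sx\|_1,\qquad\|\mathcal S(xy)\|_p\lesssim[y]\,\big\|\sup_Ix_I1_{S_I}\big\|_p .$$

*Proof.* Considering the largest $I$ with $u\in E_I$ shows that $\sum_Iy_I^21_{E_I}(u)\le M^2$. Integrating over $S_J$ proves (i).

By Chebyshev's inequality, the hypothesis of (i) holds with $M=\sqrt2[y]$. Therefore
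$$\sum x_Iy_I\nu(S_I)\le2\int\sum x_Iy_I1_{E_I}\,d\nu\le2M\|\mathcal Sx\|_1.$$

Let $\mathcal M$ be the $\nu$-maximal operator over the boxes $S_I$. It is dominated by a Doob maximal operator. With $w_I=x_Iy_I$ we have $w_I^21_{S_I}\le16\,\mathcal M(w_I^{1/2}1_{E_I})^4$. Boundedness of $\mathcal M$ on $L^{2p}(\ell^4)$ gives
$$\|\mathcal Sw\|_p\lesssim\Big\|\Big(\sum w_I^21_{E_I}\Big)^{1/2}\Big\|_p\le M\big\|\sup x_I1_{S_I}\big\|_p.\qquad∎$$

**Lemma 3.3 (testing).** *Let $\mu$ be weakly bounded and $1\le p<\infty$. For $\delta=2^{-n}\le1$,*
$$[P\mu]_\delta\lesssim K^*(\delta)+\sup_{t_a\le\delta}V(t_a)^{-1/p}\|T_\mu k_a\|_p .$$

*Proof.* Put $b=P\mu$. Take $J$ with $t=|J|\le\delta$, and put $k=k_{a_J}$. Let $z\in\Omega_I^*$ with $I\subset J$. Then $|k(z)|\gtrsim1$ and $d_{a_J}\gtrsim t+d_z$. Consequently
$$|k-k(z)|\lesssim\min\{1,d_z/t\},\qquad|\nabla^jk|\lesssim(t+d_z)^{-j}\quad(j\ge1).$$
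So $|\nabla^j(k-k(z))|\lesssim(d_z/t)^{1/2}d_z^{-j}$ for all $j\ge0$. By (2.4), $(t/t_z)^{1/2}(k-k(z))\Psi_z$ is a molecule at $z$. Hence
$$t_z|(T_\mu k)'(z)-k(z)b'(z)|\lesssim(t_z/t)^{1/2}K^*(t).$$
It follows that $b_I\lesssim(T_\mu k)_I+(|I|/|J|)^{1/2}K^*(\delta)$, and so $\mathcal S_Jb\lesssim\mathcal S(T_\mu k)+K^*(\delta)$.

Let $y_I=b_I1_{|I|\le\delta}$, and let $M$ be a large multiple of the asserted bound. Lemma 3.1 and Chebyshev's inequality verify the hypothesis of Lemma 3.2(i) when $|J|\le\delta$. For larger $J$ it follows by summing over the subarcs of length $\delta$. ∎

For analytic $F$ and $h\in\mathcal O$ put $\langle F,h\rangle=\sum\kappa(n)\hat F(n)\overline{\hat h(n)}$. This equals $\int F\bar h\,d\nu$ when $F\in A^1_\omega$, and $\langle T_\mu g,h\rangle=\mu(g\bar h)$.

Let $U(z)=2\int_{|z|}^1W(1-s)\,ds/s$. It is integrable and is comparable to $V(1-|z|)$ for $|z|\ge1/2$. Checking monomials gives
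$$\langle F,h\rangle=F(0)\overline{h(0)}+\int F'\overline{h'}\,U\,dA\tag{3.1}$$
whenever the integral converges absolutely.

Write $X_p=A^{p'}_\omega$ for $1<p<\infty$, and $X_1=\mathcal C$. For $h\in\mathcal O$, (3.1) gives
$$|\langle F,h\rangle|\lesssim\Sigma(F,h):=|F(0)h(0)|+\sum_IF_Ih_I\nu(S_I).\tag{3.2}$$
The expression $\Sigma$ is symmetric. Lemma 3.1, with Hölder's inequality for $p>1$ and Lemma 3.2 for $p=1$, gives for all analytic $g,h$
$$\Sigma(g,h)\lesssim\|g\|_p\|h\|_{X_p}.\tag{3.3}$$

**Lemma 3.4 (duality).** *For analytic $F$ and $1\le p<\infty$, with suprema over $h\in\mathcal O$,*
$$\|F\|_p\asymp\sup_{\|h\|_{X_p}\le1}|\langle F,h\rangle|,\qquad\|F\|_{\mathcal C}\asymp\sup_{\|h\|_1\le1}|\langle F,h\rangle|.$$

*Proof.* The suprema are bounded by the norms, by (3.2) and (3.3).

The map $P:L^{p'}_\omega\to X_p$ is bounded. For $p>1$ this is [PR2]. For $p=1$, apply Lemma 3.3 with exponent $2$ to a bounded symbol. The dilations $h_r=h(r\,\cdot)$ are averages of rotations, so they contract $X_p$.

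The identity $\int F_r\bar\phi\,d\nu=\langle F,(P\phi)_r\rangle$ now gives the first estimate on letting $r\to1$. If the second supremum equals $M$, the Hahn–Banach theorem gives $F=P\phi$ with $\|\phi\|_\infty\le M$. ∎

Let $\Pi_bg(z)=\int_0^zg(\zeta)b'(\zeta)\,d\zeta$. Part (i) of the next lemma goes back to [PR1].

**Lemma 3.5.** *(i) For $1\le p<\infty$, $\Pi_b$ is bounded on $A^p_\omega$ if $b\in\mathcal C$, and compact if $b\in\mathcal C_0$.*

*(ii) The estimate $\|\Pi_bh\|_{\mathcal C}\lesssim\|h\|_{\mathcal C}$ holds on $\mathcal O$ if and only if $b\in\mathcal C_{\log}$.*

*Proof.* (i) We have $(\Pi_bg)_I\le b_I\sup_{\Omega_I^*}|g|$. Lemmas 3.1 and 3.2 give
$$\|\Pi_bg\|_p\lesssim[b]_\delta\|g\|_p+C_{b,\delta}\sup_{|z|\le1-\delta/4}|g|,$$
which proves both claims.

(ii) Let $\ell_a=\log\frac{2e}{1-\bar az}$. On $Q(\xi,t)$ we have $|\ell_a'|^2V(1-|z|)\lesssim W(t)/|z-\xi_a|$, so $\|\ell_a\|_{\mathcal C}\lesssim1$. Also $|\ell_a|\ge\log(e/t_a)$ on $Q_a$. Testing on $\ell_a$ proves necessity.

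For sufficiency let $\|h\|_{\mathcal C}\le1$. The usual Bloch estimates are
$$|h(a)|\lesssim\log\frac e{t_a},\qquad|h(z)-h(a)|\lesssim\log\frac{4d_a(z)^2}{t_at_z}.\tag{3.4}$$
Put $t=t_a$ and $F=(h-h(a))k_a$. Then $|F(0)|^2\lesssim t^{2\gamma-1}\lesssim V(t)$, and
$$\int|h'k_a|^2V(t_z)\,dA\lesssim\sum_n2^{-2\gamma n}V(2^nt)\lesssim V(t).$$
By (3.4), $|h-h(a)|^2\lesssim d_a^2/(t\,t_z)$. Hence
$$\int|h-h(a)|^2|k_a'|^2V(t_z)\,dA\lesssim\frac1t\int W(d_a)\Big(\frac t{d_a}\Big)^{2\gamma}dA\lesssim V(t).$$
Thus $\|F\|_2^2\lesssim V(t)$ by (3.1). Since $|k_a|\gtrsim1$ on $Q_a$, part (i) gives
$$\int_{Q_a}|hb'|^2V(t_z)\,dA\lesssim|h(a)|^2C_b(t)^2V(t)+\|\Pi_bF\|_2^2\lesssim V(t).\qquad∎$$

## 4. The decomposition

**Lemma 4.1.** *Let $\phi\in C_c^\infty(\mathbb C)$ be supported in $\{|z-\xi_I|<5|I|\}$. There is $v\in C^\infty(\overline{\mathbb D})$ with $\Delta v=\phi$ on $\overline{\mathbb D}$ such that $v$ is $|I|^2V(|I|)\|\phi\|_{m,|I|}$ times a molecule at $a_I$.*

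*Proof.* Change variables by $z\mapsto\bar\xi_I(z-\xi_I)/|I|$. The disc now lies in $\operatorname{Re}z\le0$, and $\phi$ is supported in $|w|<5$. Normalize so that $\|\phi\|_{m,1}=1$.

Fix an integer $L\ge\beta+2$. With $u=(w-1)/(z-1)$, use the logarithm of a Weierstrass factor:
$$E(z,w)=\log|1-u|+\operatorname{Re}\sum_{l=1}^L\frac{u^l}l,\qquad v(z)=\frac12\int E(z,w)\phi(w)\,dA(w).$$
The difference $E(z,w)-\log|z-w|$ is harmonic in $z\ne1$. So $v$ is smooth there and $\Delta v=\phi$.

For $|z|\le20$ and $\operatorname{Re}z\le0$, moving derivatives onto $\phi$ in the logarithmic potential gives $|\nabla^jv|\lesssim1$ for $j\le m$. For $|z|\ge20$ we have $|u|<1/2$ and $E=-\operatorname{Re}\sum_{l>L}u^l/l$, so $|\nabla^jv|\lesssim|z|^{-L-j}$.

In the original variables, with $t=|I|$ and $d=d_{a_I}$, these bounds read
$$|\nabla^jv|\lesssim t^2\|\phi\|_{m,t}(t/d)^Ld^{-j}.$$
Finally, $(t/d)^L\lesssim(t/d)V(t)/V(d)$ by (1.1). ∎

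**Proposition 4.2.** *Let $\mu$ be weakly bounded, $b=P\mu$ and $b_*=P\bar\mu$. For $g,h\in\mathcal O$,*
$$\mu(g\bar h)=\mu(1)g(0)\overline{h(0)}+\langle\Pi_bg,h\rangle+\overline{\langle\Pi_{b_*}h,g\rangle}+\lambda(g\bar h),\tag{4.1}$$
*where $\lambda$ is a symbol satisfying*
$$|\lambda(g\bar h)|\le\sum_I\delta_I\,g_Ih_I\,\nu(S_I)\tag{4.2}$$
*with bounded $\delta_I$ independent of $g,h$. If $K(0+)=0$, then $\delta_I\to0$ as $|I|\to0$.*

*Proof.* We may assume $m\ge1$. By (2.5), $b,b_*\in\mathcal B$. Hence
$$\sigma(\Phi)=\mu(1)\Phi(0)+\int\big(b'\,\bar\partial\Phi+\overline{b_*'}\,\partial\Phi\big)U\,dA$$
defines a symbol. On a window of radius $t\le1/2$, (2.5) gives $(|b'|+|b_*'|)U\lesssim K^*(t)W(t)$. So $\sigma$ is weakly bounded of order one, with gauge $O(K^*(t))$ for $t\le1/2$.

Put $\lambda=\mu-\sigma$. Then (4.1) follows from (3.1). The symbol $\lambda$ is weakly bounded, and its gauge $K_\lambda$ tends to zero if $K$ does.

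For $h\in\mathcal O$, (3.1) gives $\sigma(\bar h)=\langle b,h\rangle=\mu(\bar h)$ and $\sigma(h)=\overline{\langle b_*,h\rangle}=\mu(h)$. The Fourier expansion of a harmonic function in $C^\infty(\overline{\mathbb D})$ converges in that space. Therefore $\lambda$ annihilates every such function.

Fix $g,h\in\mathcal O$ and a large $n$. Choose $\chi_I\in C_c^\infty(\mathbb C)$, for $|I|\ge2^{-n}$, with sum $1$ on $\overline{\mathbb D}$ and $\|\chi_I\|_{m,|I|}\lesssim1$. Choose them supported within distance $|I|/8$ of $\Omega_I$ when $|I|>2^{-n}$, and of $S_I$ when $|I|=2^{-n}$.

Apply Lemma 4.1 to $\phi_I=\chi_I\Delta(g\bar h)=4\chi_Ig'\overline{h'}$, obtaining $v_I$. The function $g\bar h-\sum v_I$ is harmonic and smooth on $\overline{\mathbb D}$. By Lemma 2.2,
$$|\lambda(g\bar h)|\le\sum|\lambda(v_I)|\lesssim\sum_{|I|\ge2^{-n}}K_\lambda^*(|I|)\,|I|^2\|\phi_I\|_{m,|I|}\,\nu(S_I).$$
For $|I|>2^{-n}$, Cauchy's estimates give $|I|^2\|\phi_I\|_{m,|I|}\lesssim g_Ih_I$. The terms with $|I|=2^{-n}$ contribute $O_{g,h}(2^n4^{-n})$ in total. Letting $n\to\infty$ proves (4.2), with $\delta_I=CK_\lambda^*(|I|)$. ∎

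## 5. Boundedness

**Proof of Theorem 1(a),(b).** Let $1\le p<\infty$, and keep the notation $b,b_*$.

*Sufficiency.* By (2.3), $\mu$ is weakly bounded. By (3.2), (3.3), (4.2) and Lemma 3.5, each term on the right of (4.1) is $O(\|g\|_p\|h\|_{X_p})$. Lemma 3.4 shows that $T_\mu$ is bounded.

*Necessity.* If $T_\mu$ is bounded on $A^p_\omega$, then
$$|\mu(|k_a|^2)|\le\|T_\mu k_a\|_p\|k_a\|_{p'}\lesssim V(t_a).$$
So $B^{\gamma-2}_\omega\mu$ is bounded. By (2.3), $\mu$ is weakly bounded and $\tilde\mu$ is bounded. Lemma 3.3 with $\delta=1$ gives $b\in\mathcal C$.

If $p>1$, then $T_{\bar\mu}$ is bounded on $A^{p'}_\omega$ by Lemma 3.4, so also $b_*\in\mathcal C$.

If $p=1$, every term in (4.1) other than the one containing $b_*$ is $O(\|g\|_1\|h\|_{\mathcal C})$. Hence so is that term. Lemma 3.4 gives $\|\Pi_{b_*}h\|_{\mathcal C}\lesssim\|h\|_{\mathcal C}$, and Lemma 3.5(ii) gives $b_*\in\mathcal C_{\log}$.

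The assertion about $B_\omega^\alpha$ follows from (2.3). ∎

**Proof of the boundedness claims in Theorem 2.** It suffices to show that $b,b_*\in\mathcal C$ when $\tilde\mu$ is bounded. If $\omega\in\mathcal D$, this is (2.5).

If $f\in\mathrm{BMO}_\omega$, then (2.3) with $m=0$ gives
$$\int_Q|f|\,d\nu\lesssim\nu(Q).\tag{5.1}$$
Cover $\{|g|>s\}$ by the maximal boxes $S_I$ with $\sup_{\Omega_I}|g|>s$. These boxes are disjoint and lie in $\{Ng>s\}$. Thus $\int|g|^2|f|\,d\nu\lesssim\|Ng\|_2^2\lesssim\|g\|_2^2$. So $T_f$ is bounded on $A^2_\omega$, and Theorem 1(a) gives $b,b_*\in\mathcal C$. ∎

The following extends the symbol criterion of [DGHY, Theorem 4] to $\widehat{\mathcal D}$.

**Corollary 5.1.** *For $F\in A^1_\omega$, $T_{\bar F}$ is bounded on $A^1_\omega$ if and only if $F\in H^\infty\cap\mathcal C_{\log}$.*

*Proof.* Since $T_{\bar F}B_a=\overline{F(a)}B_a$, boundedness forces $F\in H^\infty$. For such $F$, apply Theorem 1(b). ∎

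## 6. Compactness

The next lemma uses polarization, as in [AZ]. Superpositions of kernels serve a similar purpose in [LW1].

**Lemma 6.1.** *Let $\mu$ be weakly bounded of order $m$, let $T=T_\mu$ be bounded on $A^2_\omega$, and let $\tilde\mu(a)\to0$ as $|a|\to1$. Then the gauge of $\mu$ of order $m+1$ satisfies $K(0+)=0$.*

*Proof.* Put $\tau_a(z)=(a-z)/(1-\bar az)$ and $t=t_a$. All limits are as $|a|\to1$.

*Step 1.* The functions $V(t)\langle TB_{\tau_a(w)},B_{\tau_a(z)}\rangle$ are holomorphic in $(z,\bar w)$. They are locally uniformly bounded by (2.1), and they tend to zero on $z=w$. By Montel's theorem and polarization they tend to zero locally uniformly. So $V(t)\langle TB_{a'},B_a\rangle\to0$, uniformly for $a'$ within any fixed hyperbolic distance of $a$.

*Step 2.* We show that $\mu(|k_a|^2)=o(V(t))$. Put $\rho=|a|^{1/2}$, and for $|\eta|=1$ let
$$e_a(\eta)=\int k_a(|z|^2\eta/\rho)\,d\nu(z)=\sum_n\kappa(n)\hat k_a(n)\rho^{-n}\eta^n .$$
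Then $k_a=\int_{\mathbb T}e_a(\eta)B_{\rho\eta}\,\frac{|d\eta|}{2\pi}$. By (1.1),
$$|e_a(\eta)|\lesssim\int\frac{t^\gamma\,d\nu(z)}{(d_a(\eta)+1-|z|)^\gamma}\lesssim W(t)\Big(\frac t{d_a(\eta)}\Big)^2 .$$
Expand $\langle Tk_a,k_a\rangle$ as a double integral, and note that $|\langle TB_{\rho\eta},B_{\rho\eta'}\rangle|\lesssim1/V(t)$. The part where $d_a(\eta),d_a(\eta')\le Mt$ is $o(V(t))$ by Step 1. The rest is $O(V(t)/M)$. Since $M$ is arbitrary, the claim follows.

*Step 3.* Define $\mu_a(\Theta)=\mu(|k_a|^2\,\Theta\circ\tau_a)/V(t)$. Since $|\tau_a^{(j)}|\lesssim d_a^{-j}$, Lemma 2.2 shows that the $\mu_a$ are uniformly bounded on $C^m(\overline{\mathbb D})$.

Fix $w\in\mathbb D$, and put $\Theta_w=|1-\bar wz|^{-2\gamma}$ and $a'=\tau_a(w)$. A direct calculation gives
$$|k_a|^2\,\Theta_w\circ\tau_a=\Big(\frac{t_a}{|1-\bar wa|\,t_{a'}}\Big)^{2\gamma}|k_{a'}|^2 .$$
So $\mu_a(\Theta_w)\to0$ by Step 2. Differentiating in $w$ and $\bar w$ at $0$ shows that the closed span of the $\Theta_w$ in $C^m$ contains all polynomials in $z,\bar z$. Hence $\mu_a\to0$ pointwise on $C^m$. The convergence is uniform on bounded subsets of $C^{m+1}$, because these are precompact in $C^m$.

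Finally, let $\phi$ vanish outside $Q_a$, with $\|\phi\|_{m+1,t}\le1$. Put $\Theta=(\phi/|k_a|^2)\circ\tau_a$. On $\tau_a(Q_a)$ we have $d_a\ge1/2$, so $|\tau_a^{(j)}|\lesssim t$ there for $j\ge1$. The chain rule gives $\|\Theta\|_{C^{m+1}}\lesssim1$. Therefore $\mu(\phi)/V(t)=\mu_a(\Theta)\to0$, uniformly in $\phi$. ∎

**Proof of Theorem 1(c).** Suppose the stated conditions hold. Part (a) and Lemma 6.1 give $K(0+)=0$. In (4.1) the first term has rank one. The next two define compact operators, by Lemma 3.5(i) and duality.

Since $\delta_I\to0$, (4.2), (3.3) and Lemma 3.4 give, for each $\delta>0$, some $r<1$ with
$$\|T_\lambda g\|_p\le\delta\|g\|_p+C_\delta\sup_{|z|\le r}|g|.$$
So $T_\lambda$ is compact, and hence so is $T_\mu$.

Conversely, let $T_\mu$ be compact. By (2.1), $\|B_a\|_p\lesssim V(t_a)^{-1/p'}$. The families $V(t_a)^{1/p'}B_a$ and $V(t_a)^{-1/p}k_a$ are bounded in $A^p_\omega$ and tend to zero locally uniformly, hence weakly. The first family gives
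$$|\tilde\mu(a)|\lesssim V(t_a)\|T_\mu B_a\|_p\|B_a\|_{p'}\to0.$$
Part (a) and Lemma 6.1 then give $K(0+)=0$. The second family and Lemma 3.3 give $b\in\mathcal C_0$. The same argument for the adjoint gives $b_*\in\mathcal C_0$. ∎

**Proof of the compactness claims in Theorem 2.** Assume $\tilde\mu\to0$. We must show $b,b_*\in\mathcal C_0$. By Section 5 and Lemma 6.1, $K(0+)=0$. If $\omega\in\mathcal D$, then (2.5) finishes the proof.

Now let $\mu=f\in\mathrm{BMO}_\omega$. Then (5.1) holds, and the gauge $K$ of order one tends to zero. We claim that for small $t=t_a$,
$$\|T_fk_a\|_2^2\lesssim K^*(t)V(t).\tag{6.1}$$
By Lemma 3.3, applied to $f$ and $\bar f$, this suffices.

Put $F=fk_a$. By (5.1), $\|F\|_1\lesssim V(t)$. Expanding $\Gamma$ in its series shows that
$$\|PF\|_2^2\le\sup_{\rho<1}\iint F(z)\overline{F(\zeta)}\,\Gamma(\rho\bar z\zeta)\,d\nu(\zeta)\,d\nu(z).$$
Choose a real smooth $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1/2]$ and satisfies $\chi(x)+\chi(1/x)=1$. By symmetry, the double integral equals
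$$2\operatorname{Re}\int F(z)\,\overline{\mu(k_a\Phi_z)}\,d\nu(z),\qquad\Phi_z(\zeta)=\Gamma(\rho\bar z\zeta)\,\chi\Big(\frac{1-|\zeta|^2}{1-|z|^2}\Big).$$
It remains to prove $|\mu(k_a\Phi_z)|\lesssim K^*(t)$, uniformly in $z$ and $\rho$. Put $s=1-|z|$.

If $s\ge t$, then (2.1) gives $\|\Phi_z\|_{1,t}\lesssim1/V(t)$. Since $\gamma\ge\beta+3$, the function $k_a\Phi_z$ is a molecule at $a$ of order one. Lemma 2.2 applies.

If $s<t$, note that $\Phi_z$ is supported where $1-|\zeta|\le4s$. An angular partition of unity at scale $s$ gives $k_a\Phi_z=\sum\phi_i$, with the $\phi_i$ supported in windows of radius $10s$ of bounded overlap. Use interior estimates for harmonic functions on discs of radius $s/2$. Since $(1-s)(1+s/2)\le1-s/2$, (2.2) gives
$$\sum_i\|\phi_i\|_{1,10s}\lesssim s^{-2}\int_{1-11s<|\zeta|<1+s/2}|\Gamma(\rho\bar z\zeta)|\,dA(\zeta)\lesssim\frac1{V(s)}.$$
Thus $|\mu(k_a\Phi_z)|\lesssim K(10s)\lesssim K^*(t)$. This proves (6.1). ∎

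## 7. Earlier symbol classes, and sharpness

**Proposition 7.1.** *(i) If $\omega\in\mathcal D$ and $p\ge1$, then $\mathrm{BMO}^p_\omega\subset\mathrm{BMO}_\omega$. Functions in $\mathrm{BMO}^p_{\omega,\log}$ have gauge $O(1/\log\frac et)$.*

*(ii) Let $f\in L^1_\omega$ satisfy (1.3) with $C$ replaced by a bounded nondecreasing function $\varrho(t)$. Then $f$ is weakly bounded of order two, and $K(t)\lesssim\varrho(t)$ for $t\le1/4$.*

*(iii) For $\omega\equiv1$, $L^1\cap\mathrm{BWMO}\subset\mathrm{WBMO}_\omega$.*

*Proof.* Since $f$ is integrable, only small windows matter.

(i) We may take $p=1$. The spaces of [DGHY] do not depend on the radius $r\ge r_0$ of the Bergman discs, and $\nu(D(a,r))\asymp V(t_a)$ for these radii. Take $r$ so large that $D_I=D(a_I,r)$ contains $\Omega_I$, and also contains $D(a_{I'},r_0)$ whenever $I'$ is $I$, its parent, or an adjacent arc of equal length.

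Let $f_I$ be the mean of $f$ on $D_I$. Let $\varrho(t)$ be $1$ or $1/\log\frac et$, according to the class. Then $|f_I-f_{I'}|\lesssim\varrho(|I|)$. By (1.2),
$$\int_{S_J}|f-f_J|\,d\nu\lesssim\varrho(|J|)\sum_{I\subset J}\Big(1+\log\frac{|J|}{|I|}\Big)\nu(S_I)\lesssim\varrho(|J|)\nu(S_J).$$
Each window is covered by boundedly many adjacent boxes of comparable size.

(ii) Let $\phi$ be supported in $Q(1,t)$. In polar coordinates, $\phi(r,\theta)=\int_{1-t}^r\int_{-2t}^\theta\partial_s\partial_y\phi\,dy\,ds$. By Fubini's theorem,
$$\int f\phi\,d\nu=\int_{1-t}^1\int_{-2t}^{2t}\partial_s\partial_y\phi(s,y)\Big(\int_{\{r>s,\ y<\theta<2t\}}f\,d\nu\Big)dy\,ds .$$
The inner region splits into $O(t/(1-s))$ sets as in (1.3), each of height $1-s$. So the inner integral is $O(\varrho(t)V(t))$, which gives the claim.

(If the integrals in (1.3) are read as improper integrals, the same computation applies to the symbol $\lim_{\rho\to1}1_{|z|<\rho}f\,d\nu$.)

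(iii) Tile $\mathbb D$ by the polar Whitney rectangles $R_n$ of [TV], and let $f_n$ be the mean of $f$ on $R_n$. The BWMO condition bounds the integrals of $f-f_n$ over corner subrectangles by $C|R_n|$.

Let $\phi$ be supported in a window of radius $t$. Integration by parts in both polar variables gives $|\int_{R_n}(f-f_n)\phi\,dA|\lesssim|R_n|\,\|\phi\|_{2,t}$. By the main theorem of [TV, Section 3], the means on neighbouring rectangles differ by $O(1)$. Now sum as in (i). ∎

Our class contains further symbols. For $\omega\equiv1$, the integrable function $(1-|z|)^{-1/2}\sin\big((1-|z|)^{-1/4}\big)$ is weakly bounded, by two radial integrations by parts. Its means over the sets in (1.3) equal $4t^{-1/4}\cos(t^{-1/4})+O(1)$. So it fails (1.3), and by (5.1) it is not in $\mathrm{BMO}_\omega$.

**Proof of Theorem 3.** Since (1.2) fails, for each $N$ there is $l\ge0$ with $W(2^{-l})\le2W(2^{-l-N})$. As $W(0+)=0$, such $l$ tend to infinity with $N$. We can therefore choose disjoint integer intervals $\Lambda_n=(l_n,l_n+n^3]$ with
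$$W(2^{-l_n})\le2W(2^{-l_n-n^3}),\qquad\sum_nn^2W(2^{-l_n})<\infty .$$
Define
$$b(z)=\sum_n\frac1n\sum_{j\in\Lambda_n}z^{2^j},\qquad f(z)=\frac{b'(z)\,W(1-|z|)}{\bar z\,\omega(|z|)}.$$
The series is lacunary and its coefficients tend to zero, so $b\in\mathcal B_0$.

The identity $\kappa(x)=\int_0^12xr^{2x-1}W(1-r)\,dr$ gives $\|f\|_1\lesssim\sum n^2W(2^{-l_n})<\infty$. It also gives $\int f\bar z^jd\nu=\kappa(j)\hat b(j)$ for all $j\ge0$. Thus $Pf=b$.

For $R$ as in (1.3), with $t\le1/2$,
$$\int_Rf\,d\nu=\frac1{\pi i}\int_{1-t}^1\big(b(re^{i\theta_2})-b(re^{i\theta_1})\big)W(1-r)\frac{dr}r .$$
Since $b\in\mathcal B_0$, the difference is $o(1)\log\frac{et}{1-r}$, uniformly as $t\to0$. Hence the integral is $o(V(t))$. By Proposition 7.1(ii) and Lemma 2.2, $f$ is weakly bounded and $\tilde f\to0$.

Finally, take $t=2^{-l_n}$. Averaging the definition of $C_b(t)$ over $\xi$ and using Parseval's identity gives
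$$C_b(t)^2\,W(t)\gtrsim\int_{1-|z|<t/2}|b'|^2V(1-|z|)\,dA\gtrsim\frac1{n^2}\sum_{j\in\Lambda_n}W(2^{-j})\ge\frac n2W(t).$$
So $Pf\notin\mathcal C$. By Theorem 1, $T_f$ is unbounded for every $1\le p<\infty$. ∎

## 8. Hankel operators

**Proof of Theorem 4.** We first show that, for $Q=Q(\xi,s)$,
$$\int_Q(1+|f-f_Q|)\log\frac{es}{1-|z|}\,d\nu\lesssim V(s).\tag{8.1}$$
The set $\{z\in Q:1-|z|<2^{-l}s\}$ is covered by $O(2^l)$ windows $Q'$ of radius comparable to $2^{-l}s$, and $|f_{Q'}-f_Q|\lesssim1+l$. So the left side of (8.1) is at most a constant times $\sum_l(1+l)\,sW(2^{-l}s)$. By (1.2) this is $O(V(s))$.

Let $\phi$ range over measurable functions with $|\phi|\le1$ and compact support in $\mathbb D$. Put $h=P\phi\in\mathcal O$, so that $\|h\|_{\mathcal B}\lesssim1$, and put $G=P(\bar f(\phi-h))$. For $g\in\mathcal O$, Fubini's theorem gives
$$\int(H_fg)\bar\phi\,d\nu=\overline{\langle G,g\rangle}.$$
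By Lemma 3.4 and $\mathcal C=\mathcal B$, the operator $H_f$ is bounded if and only if $\sup_\phi\|G\|_{\mathcal B}<\infty$. By (3.4) and (8.1), we always have $|G(0)|\lesssim1$.

Fix $a\in\mathbb D$ and put $c=f_{Q_a}$. Since $P(\phi-h)=0$ and $\nu(\Psi_a)=0$,
$$t_aG'(a)+h(a)\,t_a(P\bar f)'(a)=\int\overline{(f-c)}\,\big(\phi-h+h(a)\big)\Psi_a\,d\nu .$$
On $Q_n=Q(\xi_a,2^nt_a)$, (3.4) gives
$$|\phi-h+h(a)|\lesssim(1+n)\log\frac{e2^nt_a}{1-|z|}.$$
Also $|f_{Q_n}-c|\lesssim1+n$. By (2.4) and (8.1), the integral is $O\big(\sum(1+n)^22^{-n}\big)=O(1)$, uniformly in $a$ and $\phi$.

Consequently $H_f$ is bounded if and only if
$$\sup_a\ t_a|(P\bar f)'(a)|\ \sup_\phi|P\phi(a)|<\infty .$$
The inner supremum is $\|B_a\|_1\asymp\log(e/t_a)$. Here the upper bound follows from (2.1), and the lower bound from $|\ell_a(a)|=|\langle\ell_a,B_a\rangle|\lesssim\|B_a\|_1$. This proves the equivalence with $P\bar f\in\mathcal{LB}$.

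If $f\in\mathrm{BMO}^p_{\omega,\log}$, then Proposition 7.1(i) and (2.5) give $P\bar f\in\mathcal{LB}$. ∎
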